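# Prompt escape near the equilateral singularity of the Three-Body Problem: Finitely many exceptional directions and power laws for the outcomes

Claude

*Autonomous unpublished manuscript*

## Abstract

We study three equal masses released from rest at a small distance $\varepsilon$ from the equilateral shape. Simulations suggest that chaos vanishes as $\varepsilon\to0$. We prove that, for all but finitely many directions of the perturbation, the system ejects a body after a single contraction once $\varepsilon$ is small. The fraction of initial conditions that behave otherwise is at most $C\varepsilon^{\gamma}$ for some $\gamma>0$. This fraction never vanishes, since at least $c\,\varepsilon^{\gamma_*}$ of the systems contract a second time, where $\gamma_*=1.2777\ldots$ is an explicit algebraic number. The exponent $\gamma_*$ is exact if finitely many heteroclinic orbits are transverse connections to Euler points. Finally, we show that the rescaled properties of the left-over binary have a limiting distribution, and that this distribution has a heavy tail in the semi-major axis. No numerical integration is used.

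## 1 Introduction

Three bodies dropped from an equilateral triangle keep their shape and end in a triple collision. Siegel [1] showed that solutions near such a collision involve irrational powers of the time. McGehee [2] later replaced the singularity by an invariant collision manifold, whose flow governs the orbits that narrowly miss it.

Far from the singularity, strong three-body interactions are usually treated statistically [3,4]. Parischewsky, Trani and Leigh [5] tested this description by dropping three equal masses from perturbed equilateral triangles. They found numerically that regular interactions take over as the perturbation shrinks, until no chaotic region is visible.

Parts of this picture have an analytic basis. Waldvogel's asymptotic theory [6] matches a close triple encounter to a zero-energy solution, and predicts a fast escape whenever that solution forms a binary. Umehara and Tanikawa [7] proved that escape at the first encounter occurs around the isosceles directions, and that orbits without such an escape also exist arbitrarily close to the equilateral triangle. Connections between rest points of the collision manifold were studied by Moeckel [8] and, with numerical methods, by Simó and Susín [9]. Other results follow free fall up to the first collinear configuration [10,11], or give escape when the encounter is close relative to a nonzero angular momentum [12,13].

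To our knowledge, none of these works proves that escape has probability tending to one, or bounds the measure of the exceptions. The difficulty is that a whole sector of directions might lead to zero-energy solutions that never form a binary. Analyticity alone does not exclude this, because the sector could end at a broken heteroclinic orbit.

In this paper, we exclude such sectors and obtain three results.

1. Only finitely many directions are exceptional (Theorem 1).
2. The fraction $P(\varepsilon)$ of interactions that are not prompt satisfies $c\,\varepsilon^{1.2777\ldots}\le P(\varepsilon)\le C\varepsilon^\gamma$ (Theorem 2).
3. The rescaled outcomes converge in distribution, with a power-law lower bound on the tail (Theorem 3).

In Section 2 we define prompt and returning interactions. Section 3 gives the equations of motion, the initial conditions and an ejection criterion. Section 4 collects the properties of the collision manifold that we need. In Section 5 we state and prove the theorems, and in Section 6 we compare them with the simulations.

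## 2 Quantifying Regularity

In this section we define the two types of interaction to be counted. We set $G=m_1=m_2=m_3=1$, and let $r^2$ be the moment of inertia about the centre of mass. Binary collisions are continued by Levi-Civita regularization.

A solution released from rest is **prompt** if $r$ decreases to a positive minimum and then increases to infinity, with one body escaping at positive speed from a bound pair. It is **returning** if $\dot r<0$ at some time after $\dot r$ has been positive. A returning solution is not prompt.

Ref. [5] classifies interactions by the number of "scrambles", or episodes of approximate equipartition. That count requires a numerical threshold, so we use the definitions above instead.

Throughout, $c$ and $C$ in estimates denote positive constants that may change from line to line. We write $x\asymp y$ for $cy\le x\le Cy$.

## 3 Method

In this section we describe the variables, the initial conditions and the criterion for ejection.

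### 3.1 Equations of motion

The shape of the triangle is a point $n$ of the unit sphere. Collinear shapes form the equator $n_3=0$. The binary collisions are equatorial unit vectors $B_1,B_2,B_3$, spaced by $120^\circ$. The Euler shapes are $E_k=-B_k$, and the equilateral shapes are the poles $L=(0,0,1)$ and $L^*=-L$.

Put $c_k=n\cdot B_k$. The side opposite body $k$ has length $rd_k$, where $d_k=\sqrt{1-c_k}$. The potential energy is $-U/r$, with
$$U(n)=\sum_k f(c_k),\qquad f(x)=(1-x)^{-1/2}.$$
At zero angular momentum the kinetic energy is $\dot r^2/2+r^2|\dot n|^2/8$.

Let $h\le0$ be the energy. Set $v=\sqrt r\,\dot r$ and $\rho=-rh$, and use the time $d\tau=r^{-3/2}dt$. McGehee's equations are
$$r'=vr,\qquad \rho'=v\rho,\qquad v'=\tfrac18|n'|^2-\rho,\qquad n''+\tfrac v2n'+|n'|^2n=4\nabla U, \tag{1}$$
with the energy relation
$$\tfrac12v^2+\tfrac18|n'|^2+\rho=U. \tag{2}$$
Here $\nabla$ is the gradient on the sphere. For any fixed vector $e$, the component $\xi=n\cdot e$ obeys
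$$\xi''+\tfrac v2\xi'+Q\xi=4\sum_kf'(c_k)\,B_k\cdot e,\qquad Q=|n'|^2+4\sum_kc_kf'(c_k). \tag{3}$$
We also use Sundman's function $F=v^2/2+\rho$ and the quantity $J=r\dot r=\sqrt r\,v$. They satisfy
$$F\le U,\qquad F'=\tfrac18v|n'|^2,\qquad J'=\sqrt r\,(U-2\rho). \tag{4}$$

Near $B_k$ we write a stereographic coordinate as a complex square and use the time $d\sigma=U\,d\tau$. This standard regularization [14] makes (1) an analytic flow on a five-dimensional manifold $\mathcal N$ of states $(\rho,n,v,n')$. The sets $\{\rho\le C,\ |v|\le C\}$ are compact in $\mathcal N$.

The boundary $\mathcal C=\{\rho=0\}$ is the collision manifold. Each orbit in $\mathcal C$ also represents a zero-energy solution, whose size is recovered from $r'=vr$.

### 3.2 Initial conditions

We release the bodies from rest with shape
$$n=\big(\varepsilon\cos\theta,\ \varepsilon\sin\theta,\ \sqrt{1-\varepsilon^2}\big),$$
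and choose the unit of length so that $h=-1$. Then $\rho=r$. The squared sides are proportional to $1-\varepsilon\cos\big(\theta-2\pi(k-1)/3\big)$.

Let $P(\varepsilon)$ be the fraction of angles $\theta$ for which the solution is not prompt. Let $P_{\rm ret}(\varepsilon)$ be the fraction for which it is returning.

### 3.3 Ejection criterion

The following is a version of Birkhoff's escape argument [12,13].

**Lemma 1.** *There is a constant $v_*>3$ with the following property. If $h\le0$ and $v\ge v_*$ at some instant, then $v>0$ from then on, and the body opposite the shortest side escapes at positive speed from a bound pair. The final eccentricity, and the ratio of the final semi-major axis $a_{\rm bin}$ to the present size $r$, are continuous functions on $\mathcal N\cap\{v\ge v_*\}$.*

*Proof.* Let $r_0,v_0$ be the initial values. Let $d$ be the shortest side and $\mathbf R$ the vector from its midpoint to the third body, with $R=|\mathbf R|$. Then $r^2=d^2/2+2R^2/3$.

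As long as $v\ge0$, equation (4) gives $U\ge v_0^2/2$, so $d\le 6r/v_0^2$. For large $v_0$ the same pair therefore remains the closest, $R\asymp r$, and $|\ddot{\mathbf R}|\le C/R^2$. The kinetic energy is at most $3/d$, so $|d\dot d|/2\le\sqrt{3d}$. Hence
$$\tfrac23R\dot R=\sqrt r\,\big(v+O(1/v_0)\big).$$
In particular $R_0\dot R_0^2\asymp v_0^2$. Since $\ddot R\ge-C/R^2$, we get $\dot R\ge\dot R_0/2$ for large $v_0$. The displayed relation then gives $v\ge cv_0\sqrt{r/r_0}-C/v_0>0$. Thus $v$ never vanishes and the estimates hold for all later times.

It follows that $\dot{\mathbf R}$ has a nonzero limit. The binary energy tends to $h-|\dot{\mathbf R}_\infty|^2/3<0$, so $d$ is bounded. The torque on the binary is $O(d^2/R^3)$, which is integrable, so its angular momentum also converges. These limits are locally uniform in the initial state, which proves continuity. ∎

## 4 Theoretical Background

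In this section we record the properties of the potential and of the rest points, together with the published theorems used below.

### 4.1 The potential

Let $\chi$ be the angular distance from $L$, and let $\lambda$ be the longitude measured from $B_1$. The $c_k$ are the roots of
$$x^3-\tfrac34x\sin^2\chi-p=0,\qquad p=\tfrac14\sin^3\chi\cos3\lambda .$$
At fixed $\chi$, the derivative $\partial U/\partial p$ is the second divided difference of $f'$ at these roots. It is positive because $f'''>0$. Hence **$U$ increases strictly with $\cos3\lambda$** along each parallel.

On the isosceles great circle $c_2=c_3$ we have $U=U_0(c_1)$, where
$$U_0(x)=(1-x)^{-1/2}+2(1+x/2)^{-1/2}.$$
This function is convex, with minimum $U_0(0)=3$ and with $U_0(-1)=U_E:=5/\sqrt2$. If the two shortest sides are equal, then $U\le U_E$. So a triangle with $U>U_E$ has a unique shortest side.

We will need the bounds
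$$U\ge \frac1{d_1}+2\sqrt{2/3},\qquad U\ge3+\tfrac12\sin^2\chi . \tag{5}$$
The first follows from $U\ge U_0(c_1)$, which holds by convexity of $f$.

For the second, monotonicity in $\cos3\lambda$ gives $U\ge U_0(-\sin\chi)$. The function
$$H(s)=\frac{U_0(-s)-3}{s^2}=\int_0^1(1-u)\,U_0''(-us)\,du$$
is convex, since $U_0''''>0$. Its values at $s=0.5,\ 0.6,\ 0.7$ are $0.50359,\ 0.50285,\ 0.50543$ to five decimals. Convexity gives $H\ge2H(0.6)-H(0.7)>1/2$ on $[0,1]$.

### 4.2 Rest points

On $\mathcal C$, the variable $v$ increases strictly along every nonconstant orbit. If $\ell$ is arclength on the shape sphere, then
$$\frac{dv}{d\ell}=\frac14\sqrt{2U-v^2}. \tag{6}$$
The rest points are $L_\pm$ and $L^*_\pm$, where $v=\pm\sqrt6$, and $E_k^\pm$, where $v=\pm v_E$ with $v_E^2=5\sqrt2$. An orbit in $\mathcal C$ either tends to a rest point or has $v\to\infty$. In the second case we say that it **escapes**. This happens as soon as $v>v_E$.

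Linearizing (3) gives shape variations proportional to $r^x$, with
$$x^2+\tfrac x2=\tfrac34\ \ \text{(twice) at }L,\qquad x^2+\tfrac x2=\tfrac{29}{10}\ \text{ or }\ -\tfrac7{10}\ \ \text{at }E_k .$$
With $\ln r$ as time, the eigenvalues within $\mathcal C$ are therefore
$$L,\ L^*:\ \ \beta,\ \beta,\ -\alpha,\ -\alpha;\qquad\qquad E_k:\ \ \mu,\ -\mu-\tfrac12,\ -\tfrac14\pm i\omega .$$
These are Siegel's exponents [1], with
$$\alpha=\frac{\sqrt{13}+1}4,\qquad \beta=\frac{\sqrt{13}-1}4,\qquad \mu=\frac{\sqrt{237/5}-1}{4}=1.471\ldots,\qquad \omega=\sqrt{51/80}.$$
The complex pair belongs to the variable $n_3$. In $\mathcal N$ there is one more eigenvalue, equal to $1$, which belongs to $\rho$. At $L_-$ the size is decreasing, so the two eigenvalues $-\alpha$ give the unstable manifold $W^u(L_-)\subset\mathcal C$.

### 4.3 Standard tools

**(T1) Hyperbolic passage.** The local stable and unstable manifolds of a hyperbolic rest point of an analytic field are analytic. Along any orbit segment contained in a small ball around the point, the time integral of the distance to the point is uniformly bounded. If orbits pass closer and closer to the point, their exits from the ball accumulate on the local unstable manifold.

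**(T2) Poincaré–Siegel theorem** [15]. Suppose an analytic field has a diagonalizable linear part whose eigenvalues satisfy $|\sum m_i\lambda_i-\lambda_j|\ge c/|m|$ for all $j$ and all nonnegative integer vectors with $|m|\ge2$. Then it is analytically linearizable. The linearization tangent to the identity is unique, so it respects symmetries.

With time $\ln r$, this applies on $W^u(L_-)$. It applies on $W^s(E_k^+)$ because $\mu$ is irrational. It also applies on $\mathcal C$ near $L_+$ and $L_+^*$, because $\alpha/\beta=(7+\sqrt{13})/6$ is a quadratic irrational.

**(T3) Belitskii's theorem** [16]. A smooth field is $C^1$-linearizable at a hyperbolic rest point if $\operatorname{Re}\lambda_i\ne\operatorname{Re}\lambda_j+\operatorname{Re}\lambda_k$ whenever $\operatorname{Re}\lambda_j<0<\operatorname{Re}\lambda_k$. This holds in $\mathcal N$ at $E_k^+$.

**(T4) Moeckel's theorem** [17]. A planar three-body solution with constant $r$ is a relative equilibrium. In particular, its angular momentum is not zero.

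Suppose the orbit of $x\in\mathcal C$ tends to a rest point $Z$. By (T1), each nearby orbit in $\mathcal C$ either lies on $W^s_{\rm loc}(Z)$ after a fixed time, or eventually has $v>v(Z)$. This has the following consequence.

**Lemma 2.** *Consider an analytic curve in $\mathcal C$, parametrized by an open interval or a circle. Suppose none of its orbits tends to a rest point with $v<v(Z)$. Then the set of parameters whose orbits tend to $Z$ is either the whole domain, or closed and discrete.*

*Proof.* The orbit at a limit point of this set cannot exceed $v(Z)$, so it tends to a rest point on the level $v(Z)$. By the preceding remark, that point is $Z$. The set is thus closed, and near each of its points it is the zero set of an analytic map. The identity theorem finishes the proof. ∎

## 5 Results

In this section we first reduce the limit $\varepsilon\to0$ to a circle of orbits in $\mathcal C$. We then determine the fate of these orbits, and finally return to finite $\varepsilon$.

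### 5.1 The approach to the singularity

**Lemma 3.** *There are constants $\kappa,\nu>0$ and an analytic loop $\Gamma(\theta)$ in $W^u(L_-)$ that crosses each nonconstant orbit of $W^u(L_-)$ once and transversally, such that the following holds. Let $x_\varepsilon(\theta)$ be the state of the free-fall solution when $r$ first equals*
$$r_\varepsilon=\kappa\,\varepsilon^{1/\alpha}.$$
*Then $x_\varepsilon=\Gamma+O(\varepsilon^\nu)$ in the $C^1$ norm with respect to $\theta$.*

*Proof.* Near $L_-$ we use the time $u=-\ln r$. Choose analytic coordinates $(x,y)\in\mathbb R^3\times\mathbb R^2$ with $W^s=\{y=0\}$ and $W^u=\{x=0\}$, in which the flow on $W^u$ is linear. Then
$$\frac{dy}{du}=\big(\alpha+G(x,y)\big)y,\qquad G=O(|x|),$$
where $G$ is a matrix. Since $\beta>1/2$, we have $|x|\le Ce^{-u/2}$ while the orbit stays in the chart.

At a fixed large time $u_0$, the solution is within $O(\varepsilon)$ of the equilateral one, and
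$$y(u_0)=\varepsilon D(\cos\theta,\sin\theta)+O(\varepsilon^2)$$
for a constant matrix $D$. By (3), a shape variation along the equilateral solution obeys $(\sqrt r\,\xi')'=\frac92\sqrt r\,\xi$, with $\xi'(0)=0$. If $\xi(0)\neq0$, then $|\xi|$ increases, so the variation is not tangent to $W^s(L_-)$. Hence $D$ is invertible.

Write $y(u)=e^{\alpha(u-u_0)}M(u)\,y(u_0)$, where $dM/du=GM$ and $M(u_0)=I$. The matrix $M$ is bounded. For large $\kappa$ the orbit therefore stays in the chart until $r=r_\varepsilon$.

Let $G_*,M_*$ be the corresponding matrices on the equilateral solution. Then $M_*$ converges exponentially to an invertible matrix $M_\infty$. Gronwall's inequality gives
$$|G-G_*|\le C\min\big(e^{-u/2},\ \varepsilon e^{Cu}\big).$$
The integral of the right side is $O(\varepsilon^\nu)$ for some $\nu>0$. After decreasing $\nu$ if necessary, at $r=r_\varepsilon$ we obtain
$$(x,y)=\big(0,\ \kappa^{-\alpha}e^{-\alpha u_0}M_\infty D(\cos\theta,\sin\theta)\big)+O(\varepsilon^\nu).$$
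The leading term is $\Gamma(\theta)$. It is an ellipse, and the orbits in $W^u$ are rays. The same estimates hold for complex $\theta$ with $|\operatorname{Im}\theta|\le1$, so Cauchy's inequality gives the $C^1$ bound. ∎

The loop $\Gamma$ inherits the symmetry of the initial conditions. The shift $\theta\mapsto\theta+2\pi/3$ permutes the bodies cyclically.

### 5.2 Phase space divided by ejected particle

Let $\mathcal Z$ be the set of **exceptional directions**, those $\theta$ for which the orbit of $\Gamma(\theta)$ does not escape. For $\theta\notin\mathcal Z$, let $T(\theta)$ be the $\sigma$-time this orbit takes to reach $v=v_*+1$.

**Theorem 1.** *The set $\mathcal Z$ is finite and nonempty. The ejected body is constant on each complementary arc, and*
$$T(\theta)\le C\big(1+|\ln\operatorname{dist}(\theta,\mathcal Z)|\big). \tag{7}$$

An exceptional orbit must tend to $L_+$, $L_+^*$ or some $E_k^+$. The proof uses three lemmas about these possibilities.

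#### 5.2.1 Connections between Lagrange points

**Lemma 4.** *The set $\mathcal Z_L$ of directions whose orbits tend to $L_+$ or $L_+^*$ is finite.*

*Proof.* Otherwise, by Lemma 2, all orbits of $\Gamma$ tend to the same Lagrange point. Consider the two orbits that leave $L_-$ in opposite directions along one isosceles circle.

On both, $v^2<6\le2U$, so the shape never stops. It reverses only at the binary collision. Its visits to the poles divide its path into legs of length $\pi$, of two alternating types. A *b*-leg goes to the binary collision and returns to the same pole. An *e*-leg passes through the Euler shape to the opposite pole.

By (6), the angle $\arcsin(v/\sqrt6)$ grows at a rate greater than $1/4$ per unit length, except at the poles. Its total growth is $\pi$. Each path therefore has at most three legs.

Now let $\varphi$ be the angle from the binary collision. On $(0,\pi/2]$ we have $U\le\pi/(2\varphi)+2$, so
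$$\int_0^{\pi/2}\sqrt{2U}\,d\varphi\le\frac\pi2\Big(\sqrt6+\ln(\sqrt2+\sqrt3)\Big)<\frac\pi2\,(3.596).$$
On $[\pi/2,\pi]$, convexity gives $U\le3+(U_E-3)|\cos\varphi|$. By the Cauchy–Schwarz inequality,
$$\int_{\pi/2}^{\pi}\sqrt{2U}\,d\varphi\le\frac\pi2\sqrt{6+\tfrac4\pi(U_E-3)}<\frac\pi2\,(2.586).$$
One leg of each type thus raises $v$ by less than $\frac\pi4(6.182)<4.86$ in total. The required increase is $2\sqrt6>4.89$.

Both paths consequently have exactly three legs. But *beb* ends at $L^*$, whereas *ebe* ends at $L$. This is a contradiction. ∎

#### 5.2.2 Connections from Lagrange to Euler points

**Lemma 5.** *Every orbit in $\mathcal C$ from $L_+$ to an Euler point is isosceles. At most one orbit joins $L_+$ to a given $E_k^+$.*

*Proof.* On such an orbit $6<v^2<5\sqrt2$. Hence $U>3$, and the shape cannot cross a pole.

By (T2), exactly one orbit leaves $L_+$ in each direction, and six of these orbits are isosceles. An isosceles orbit is confined to its initial meridian between the poles. Only the one that starts towards $E_k$ can therefore tend to $E_k^+$.

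Suppose that a non-isosceles orbit tends to an Euler point. Label the bodies so that $c_1>c_2>c_3$ as $\tau\to-\infty$. This is the lune $0<\lambda<\pi/3$, with $B_1$ on the edge $\lambda=0$ and $E_3$ on the other edge. We reach a contradiction in four steps.

*Step 1: the orbit reaches the equator before leaving the lune.* Let $m=\exp\int_0^\tau v/2$. For $\xi=c_i-c_j$, equation (3) gives
$$W'=6mn_3\big(f'(c_i)-f'(c_j)\big),\qquad W=m(n_3\xi'-\xi n_3').$$
Also $W\to0$ as $\tau\to-\infty$. For $i<j$, it follows that $W>0$ and that $\xi/n_3$ increases as long as $n_3>0$. So the ordering of the sides persists. (For orbits released from rest, preservation of the ordering is proved in [11].)

Within the lune, $(m\sin^2\chi\,\lambda')'=4m\,\partial_\lambda U<0$, and hence $\lambda'<0$. To tend to an Euler point, the orbit must therefore reach $\lambda=0$. In particular it has a first time $\tau_1$ on the equator.

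If there is no binary collision at $\tau_1$, then $W(\tau_1)>0$ implies $\xi(\tau_1)\neq0$. The orbit is then still in the open lune, and $c_1'(\tau_1)=-\lambda'\sin\lambda>0$.

*Step 2: $v^2\ge27/4$ from $\tau_1$ on.* Put $V=v^2-6$ and
$$g(\chi)=\tfrac35(1-\cos\chi)+\tfrac3{20}\sin^2\chi .$$
On $[0,\pi/2]$ we have $(dg/d\chi)^2\le\frac32(\sin^2\chi-g)$. Indeed, with $u=\cos\chi$ this reads
$$\Big(\frac35+\frac{3u}{10}\Big)^2\le\frac32\Big(\frac{17}{20}-\frac{3}{5(1+u)}\Big).$$
This holds at $u=0$ and $u=1$. The left side is convex and the right side is concave, so it holds in between.

Wherever $V<g$ before $\tau_1$, equations (5) and (6) give
$$\frac{dV}{d\ell}\ge\sqrt{\tfrac32(\sin^2\chi-g)}\ge\Big|\frac{dg}{d\ell}\Big|.$$
Since $V-g\to0$ as $\tau\to-\infty$, this difference cannot become negative. Thus $V(\tau_1)\ge g(\pi/2)=3/4$.

*Step 3: $c_1>0.91$ at some time $\tau_2\ge\tau_1$.* This is clear if the orbit passes through $B_1$, so assume that it does not.

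When the orbit reaches $\lambda=0$, we have $U_0(c_1)\ge27/8$. Since $U_0(0.6)<3.34$, it follows that $c_1>0.6$ there. The final value of $c_1$ is at most $1/2$, and $c_1'(\tau_1)>0$. So $c_1$ has a local maximum $x>0.6$ at some time $\tau_2>\tau_1$.

At that time $0\ge c_1''=4\nabla U\cdot B_1-4x(2U-v^2)$. Writing this out gives
$$v^2\le K_1(x)+\sum_{k=2,3}\Big(\frac3{2d_k}+\frac{2x+1}{4x\,d_k^3}\Big),\qquad K_1(x)=\frac{3x-1}{2x\sqrt{1-x}} .$$
Here $d_{2,3}^2=1+x/2\pm y$, with $|y|\le\frac{\sqrt3}2\sqrt{1-x^2}$. The sum is even and convex in $y$. It is therefore at most its value $K_2(x)$ at the largest allowed $|y|$.

The function $K_1$ is increasing. The function $K_2$ is decreasing. To see this, put $x=\cos\varphi$, so that $d_{2,3}=\sqrt2\sin(\pi/3\pm\varphi/2)$. The sums $d_2^{-1}+d_3^{-1}$ and $d_2^{-3}+d_3^{-3}$ are even and convex in $\varphi$, and $(2x+1)/4x$ decreases with $x$.

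Evaluating at the endpoints and rounding up gives the following bounds.

| Range of $x$ | $K_1\le$ | $K_2\le$ | $v^2\le$ |
|---|---|---|---|
| $[0.60,0.70]$ | 1.435 | 5.251 | 6.686 |
| $[0.70,0.80]$ | 1.957 | 4.504 | 6.461 |
| $[0.80,0.88]$ | 2.690 | 3.971 | 6.661 |
| $[0.88,0.90]$ | 2.987 | 3.645 | 6.632 |
| $[0.90,0.91]$ | 3.169 | 3.574 | 6.743 |

Every entry in the last column is below $27/4$. Hence $x>0.91$.

*Step 4: the orbit escapes.* At $\tau_2$ we have $d_1<0.3$, whereas $d_1\ge1/\sqrt2$ at every Euler shape. So $d_1$ must later pass from $0.3$ to $0.5$.

On the shape sphere, arclength is at least $\sqrt2$ times the change in $d_1$. By (5), we also have $2U-v^2\ge2/d_1-3.81$. Equation (6) then shows that $v$ grows after $\tau_2$ by at least
$$\frac{\sqrt2}4\,(0.05)\sum_{d\in\{0.35,\,0.40,\,0.45,\,0.50\}}\sqrt{\frac2d-3.81}\;>\;0.065 .$$
But $v_E-\sqrt{27/4}<0.062$. Hence $v$ exceeds $v_E$, a contradiction. ∎

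#### 5.2.3 No sector is attracted to an Euler point

**Lemma 6.** *There is no open interval of directions whose orbits all tend to the same $E_k^+$.*

*Proof.* Suppose there is one. By Lemmas 2 and 4, it extends to a whole component $I$ of the complement of $\mathcal Z_L$. By the cyclic symmetry, $I$ is not the full circle. So $I$ is an arc with endpoints in $\mathcal Z_L$.

We use the one-form associated with the scaling symmetry,
$$\eta=2\,dv-\tfrac14\,n'\cdot dn .$$
(See [18] for this contact structure, and [19] for the related fact that the Lagrange parabolic manifolds are Lagrangian.) The form extends analytically over binary collisions, because Levi-Civita's transformation preserves the canonical one-form $\frac14n'\cdot dn$.

Let $X$ be the vector field (1). On $\mathcal C$, equations (1) and (2) give
$$\eta(X)=0,\qquad \mathcal L_X\eta=-\tfrac v2\,\eta .$$
The value of $\eta$ on a vector carried by the flow is thus proportional to $r^{-1/2}$, where $r$ is the size of the associated zero-energy solution. In backward time $r\to\infty$ on $W^u(L_-)$, and tangent vectors to this manifold shrink like $r^{-\alpha}$. Since $\alpha>1/2$, **the form $\eta$ vanishes on $W^u(L_-)$.**

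On $W^s(E_k^+)$, take the linearizing coordinates $(\zeta,z)\in\mathbb C\times\mathbb R$ provided by (T2). Then
$$\zeta\propto r^{-1/4+i\omega},\qquad z\propto r^{-\mu-1/2}.$$
Reflection in the equator acts by $(\zeta,z)\mapsto(-\zeta,z)$, and $\zeta=0$ consists of collinear motions. The other orbits are labelled one-to-one by the constants
$$\vartheta=\arg\zeta+4\omega\ln|\zeta|\pmod{2\pi},\qquad \hat z=z\,|\zeta|^{-4\mu-2}.$$

Every term in the Taylor series of $\eta$ must scale like $r^{-1/2}$. The only such monomial forms are $\bar\zeta\,d\zeta$ and $\zeta\,d\bar\zeta$. Together with $\eta(X)=0$, this gives
$$\eta=C_0|\zeta|^2\,d\vartheta\quad\text{on }W^s(E_k^+).$$
The constant $C_0$ is not zero, since $d\eta=-\frac14dn_3'\wedge dn_3$ on the $\zeta$-plane at the rest point.

It follows that $\vartheta$ is constant on $I$. Distinct directions give distinct orbits, so $\hat z$ is continuous and injective on $I$. It is therefore strictly monotone.

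Now let $\theta$ approach an endpoint $\theta_0$ of $I$, and put $s=|\theta-\theta_0|$. The orbit of $\theta_0$ tends to $L_+$ or $L_+^*$. There, (T2) gives analytic coordinates $(x,y)\in\mathbb R^2\times\mathbb R^2$ with $x\propto r^{-\alpha}$ and $y\propto r^\beta$. After a fixed time, the orbit of $\theta$ is at
$$\big(x(s),\ s^j\hat y(s)\big),\qquad j\ge1,\quad \hat y(0)\ne0,$$
where $x$ and $\hat y$ are analytic. The order $j$ is finite by Lemma 4. For a fixed small $\delta$, the orbit crosses $|y|=\delta$ at
$$p(s)=\left(s^{j\alpha/\beta}\Big(\frac{|\hat y(s)|}{\delta}\Big)^{\alpha/\beta}x(s),\ \ \delta\,\frac{\hat y(s)}{|\hat y(s)|}\right). \tag{8}$$

The limit $p(0)$ lies on the unstable manifold of the Lagrange point. By the closedness argument of Lemma 2, its orbit tends to $E_k^+$. The labels $(\vartheta,\hat z)$ of $p(s)$ converge to those of $p(0)$.

The two ends of $I$ thus yield two orbits from $\{L_+,L_+^*\}$ to $E_k^+$, with equal $\vartheta$ and different $\hat z$. By Lemma 5 they must be mirror images of each other. But reflection changes $\vartheta$ by $\pi$. This is a contradiction. ∎

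#### 5.2.4 Proof of Theorem 1

Escape is an open condition, so $\mathcal Z$ is closed. Off $\mathcal Z$ the ejected body is locally constant. It changes under $\theta\mapsto\theta+2\pi/3$, so $\mathcal Z$ is nonempty. It remains to show that each $\theta_0\in\mathcal Z$ is isolated and that (7) holds near it. We treat each side of $\theta_0$ separately, with $s=|\theta-\theta_0|$.

Near $E_k^+$, write the stable manifold in $\mathcal C$ as $\{Y=0\}$, with $Y$ analytic and $dY\neq0$. Invariance of this set gives
$$\frac{dY}{d\ln r}=\big(\mu+O(\text{distance to }E_k^+)\big)\,Y. \tag{9}$$
An orbit that enters a small ball with a sufficiently small $Y\ne0$ leaves it within time $C|\ln|Y||$. It exits near one of the two unstable branches in $\mathcal C$, on which $v>v_E$. It then reaches $v_*+1$ in bounded time.

Suppose first that the orbit of $\theta_0$ tends to $E_k^+$. The value of $Y$ after a fixed time is analytic in $\theta$, and is not identically zero by Lemma 6. Thus $|Y|\asymp s^j$ for some $j\ge1$, and both claims follow.

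Suppose next that $\theta_0\in\mathcal Z_L$. The orbit reaches the point (8) in time $O(|\ln s|)$. If $p(0)$ escapes, we are done. Otherwise it tends to some $E_k^+$. After a further fixed time,
$$Y=\Phi\big(s,\ s^{j\alpha/\beta}\big),$$
where $\Phi$ is a convergent power series in two variables. By Lemma 6, $\Phi\not\equiv0$. Since $\alpha/\beta$ is irrational, distinct monomials of $\Phi$ give distinct powers of $s$. The smallest power present dominates, so $|Y|\asymp s^{b}$ for some $b>0$. Both claims follow again. ∎

### 5.3 Zoom-in on the singularity

Call an exceptional direction **simple** if its orbit tends to some $E_k^+$ and is a transverse intersection of $W^u(L_-)$ and $W^s(E_k^+)$ in $\mathcal C$. Equivalently, $Y$ has a simple zero there.

**Theorem 2.** *Let*
$$\gamma_*=\frac\mu\alpha=\frac{\sqrt{237/5}-1}{\sqrt{13}+1}=1.2777\ldots$$
*There are constants $c,C,\gamma>0$ such that, for all small $\varepsilon>0$:*

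*(i) Every solution with $\operatorname{dist}(\theta,\mathcal Z)\ge C\varepsilon^\gamma$ is prompt, and ejects the same body as $\Gamma(\theta)$.*

*(ii) We have*
$$c\,\varepsilon^{\gamma_*}\le P_{\rm ret}(\varepsilon)\le P(\varepsilon)\le C\varepsilon^\gamma .$$

*(iii) If all exceptional directions are simple, then $P(\varepsilon)\asymp P_{\rm ret}(\varepsilon)\asymp\varepsilon^{\gamma_*}$.*

*Proof of (i) and of the upper bound.* Apply Gronwall's inequality on the compact set $\{\rho\le1,\ |v|\le v_*+2\}$. By Lemma 3 and (7), the distance between the orbits of $x_\varepsilon(\theta)$ and $\Gamma(\theta)$ up to time $T(\theta)$ is at most
$$C\varepsilon^\nu\operatorname{dist}(\theta,\mathcal Z)^{-N}$$
for some $N>0$. Take $\gamma=\nu/N$ and a large constant in (i). This distance is then so small that the solution reaches $v>v_*$ while $r<1$, with the same shortest side as the orbit of $\Gamma(\theta)$.

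From its release until $r=1$, the solution is close to the equilateral one and $r$ decreases. While $r<1$, the quantity $J$ increases strictly by (4), so $\dot r$ changes sign exactly once. Lemma 1 completes the proof of (i). The upper bound in (ii) follows because $\mathcal Z$ is finite.

*Proof of the lower bound.* Umehara and Tanikawa [7] found non-escaping orbits between regions that eject different bodies. We make this idea quantitative in three steps.

*Step 1: a loop on a fixed section.* There are no rest points with $|v|<\sqrt6$. So, a fixed $\sigma$-time after $x_\varepsilon(\theta)$, every solution has $v>2$ and $r\asymp r_\varepsilon$. By (4), it then has $v\ge\sqrt2$ as long as $r\le1$.

Fix a small $r_1\le1$, to be specified in Step 3, and set
$$\Sigma=\{J=\sqrt{r_1},\ v\ge1\}.$$
For $r\le1$ we have $dJ/d\sigma\ge\sqrt r/3$. Each solution therefore crosses $\Sigma$ transversally before $r$ reaches $r_1$. The crossing points form a smooth loop $y_\varepsilon(\theta)$, which is invariant under the cyclic symmetry.

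*Step 2: the loop goes a fixed distance into the returning states.* Let $\mathcal K\subset\Sigma$ be the closed set of states that have $v\ge0$ at all later times. By Lemma 1, it contains $\Sigma\cap\{v\ge v_*\}$.

Every orbit from $\mathcal K$ eventually has $F>U_E$. Otherwise it would stay in a compact set with $r$ nondecreasing, and its limit set would contain a solution of constant positive size. That solution would have $v\equiv0$ and $U\equiv2r$, hence no collisions. This contradicts (T4).

Once $F>U_E$, the shortest side is unique and cannot change. This divides $\mathcal K$ into three disjoint sets $\mathcal K_1,\mathcal K_2,\mathcal K_3$. Each is relatively open, and hence also closed.

Use a symmetric Riemannian metric on $\mathcal N$ that dominates $|dn|^2+dv^2$. The three sets are at mutual distance at least $3\delta$, for some $\delta>0$. For bounded $v$ this follows from compactness. For large $v$ it holds because the shapes lie near different points $B_k$.

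The symmetry permutes the $\mathcal K_k$, and the loop $y_\varepsilon$ is connected. The loop therefore cannot lie in the union of their $\delta$-neighbourhoods. So there is an angle $\theta_\varepsilon$ with
$$\operatorname{dist}\big(y_\varepsilon(\theta_\varepsilon),\mathcal K\big)\ge\delta, \tag{10}$$
where $\delta$ does not depend on $\varepsilon$.

*Step 3: the speed of the loop.* We claim that
$$|\partial_\theta y_\varepsilon|\le C\,r_\varepsilon^{-\mu}\qquad\text{whenever }y_\varepsilon(\theta)\notin\mathcal K. \tag{11}$$
For such $\theta$, the orbit segment of Step 1 lies in $\{r\le r_1,\ 1\le v\le v_*\}$.

Around each rest point with $v>0$, choose a ball as in (T1). Choose also an inner ball whose orbits stay in the outer one for a unit of $\sigma$-time. Divide the segment into unit time intervals.

On an interval that starts outside all the inner balls, $F$ grows by at least a fixed positive amount. This holds on $\mathcal C$ by compactness and strict monotonicity, and we choose $r_1$ so small that it persists for $r\le r_1$. Since $F$ is nondecreasing and bounded, the number of such intervals is bounded. The segment thus consists of boundedly many pieces, each of bounded duration or contained in one outer ball.

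Consider a piece in the ball around a rest point $Z$, of duration $\Delta\sigma$. The linear part at $Z$ is diagonalizable, and the real parts of its eigenvalues are at most $\mu\,v(Z)/U(Z)$. By (T1), the remainder in the variational equation has a bounded integral. For the same reason,
$$\ln(r_{\rm out}/r_{\rm in})=\Delta\sigma\,v(Z)/U(Z)+O(1).$$
The derivative of the flow along the piece is therefore at most $C(r_{\rm out}/r_{\rm in})^\mu$.

Multiplying these bounds gives $C(r_1/r_\varepsilon)^\mu$. The initial derivative $\partial_\theta x_\varepsilon$ is bounded by Lemma 3. The flow is uniformly transverse to the compact set $\Sigma\cap\{v\le v_*\}$. This proves (11).

By (10) and (11), the loop avoids $\mathcal K$ on an interval of angles of length at least $c\,r_\varepsilon^\mu\asymp\varepsilon^{\gamma_*}$. All the corresponding solutions are returning.

*Proof of (iii).* By (i), we need only consider angles close to some $\theta_0\in\mathcal Z$. A fixed time after $x_\varepsilon(\theta)$, the solution is in a small ball around $E_k^+$ and has $r\asymp r_\varepsilon$.

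By (T3), this ball carries a $C^1$ coordinate $\tilde Y$ that is proportional to $r^\mu$ along orbits. Let $\tilde Y_\varepsilon(\theta)$ be its value at the fixed time. By Lemma 3, $\tilde Y_\varepsilon$ converges in $C^1$ to a function with a simple zero at $\theta_0$. Hence $|\partial_\theta\tilde Y_\varepsilon|\ge c$ near $\theta_0$.

Suppose the solution leaves the ball with $r$ below a small constant $r_2$. By (T1), it exits near one of the two unstable branches in $\mathcal C$. Both branches escape, so the solution is prompt.

A solution that is not prompt must therefore stay in the ball until $r=r_2$. This requires $|\tilde Y_\varepsilon(\theta)|\le Cr_\varepsilon^\mu$, which confines $\theta$ to a set of length at most $C\varepsilon^{\gamma_*}$. ∎

### 5.4 Distributions of outcome properties

Let $e$ be the final eccentricity, and let $v_s$ be the final speed of the escaper relative to the centre of mass. The exponents in (12) below are those of Waldvogel's theory [6]. What Theorem 1 adds is that they apply in all but finitely many directions, so that they govern the whole distribution.

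**Theorem 3.** *There are continuous functions $A(\theta)>0$ and $e_*(\theta)$ on the complement of $\mathcal Z$ such that, locally uniformly as $\varepsilon\to0$,*
$$a_{\rm bin}\sim A(\theta)\,\varepsilon^{(\sqrt{13}-1)/3},\qquad v_s\sim\sqrt{\frac{2}{3A(\theta)}}\;\varepsilon^{-(\sqrt{13}-1)/6},\qquad e\to e_*(\theta). \tag{12}$$
*For uniformly distributed $\theta$, the rescaled outcomes therefore converge jointly in distribution. The limit satisfies*
$$\operatorname{Prob}(A>x)\ge c\,x^{-\mu}\qquad\text{for large }x,$$
*so $A$ has an infinite second moment. If all exceptional directions are simple, then $\operatorname{Prob}(A>x)\asymp x^{-\mu}$.*

*Proof.* Divide all lengths by $\varepsilon^{1/\alpha}$, noting that $1/\alpha=(\sqrt{13}-1)/3$. By Lemma 3, the rescaled solution converges to the zero-energy solution with state $\Gamma(\theta)$ and size $\kappa$. For $\theta\notin\mathcal Z$, that solution reaches $v>v_*$ in finite time.

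Let $A(\theta)$ and $e_*(\theta)$ be its final binary elements. The continuity statement of Lemma 1 gives the first and third limits in (12). The second follows from the energy relation $\frac34v_s^2-1/(2a_{\rm bin})=-1$. Convergence in distribution follows because $\mathcal Z$ is finite.

Let $r_*(\theta)$ be the size of the zero-energy solution when $v=v_*$. The set $\mathcal C\cap\{v=v_*\}$ is compact, so Lemma 1 gives $A\asymp r_*$.

At distance $s$ from a direction leading to an Euler point, equation (9) and (T1) give $r_*\asymp s^{-j/\mu}$, where $j\ge1$ is the order of the zero of $Y$. Near a direction in $\mathcal Z_L$, the passage leading to (8) gives $r_*\ge cs^{-j/\beta}\ge cs^{-1/\mu}$. Since $\mathcal Z$ is finite and nonempty, both tail estimates follow. The second moment is infinite because $\mu<2$. ∎

## 6 Discussion & Summary

We have shown that, as $\varepsilon\to0$, the initial conditions around the equilateral singularity divide into finitely many sectors of prompt escape. All other behaviour is confined to finitely many cusps, whose angular width shrinks at least as fast as a power of $\varepsilon$. These cusps contain a positive fraction of returning orbits at every scale.

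Several questions remain open. The exponent $\gamma$ is not explicit, and we have not determined the number of exceptional directions. We have not proved that they are simple. That hypothesis concerns finitely many orbits, and it enters only Theorem 2(iii) and the last sentence of Theorem 3. We also make no claim about the number of later encounters of a returning orbit.

### 6.1 Comparison with the simulations

In [5], each vertex of a unit triangle is displaced by a common random distance $u\,r_{\rm gen}$, with $u^2$ uniform on $[0,1]$. The three directions $\theta_k$ are independent and uniform.

Write the positions as complex numbers $q_k$, and let $\varpi=e^{2\pi i/3}$. A stereographic coordinate centred on the equilateral shape is
$$w=\frac{\sum_k\varpi^kq_k}{\sum_k\varpi^{-k}q_k}=\frac{u\,r_{\rm gen}}{\sqrt3}\Big(\sum_k\varpi^ke^{i\theta_k}\Big)\big(1+O(r_{\rm gen})\big).$$
Thus $\varepsilon=O(r_{\rm gen})$, and $\theta$ is within $O(r_{\rm gen})$ of a uniform angle. The leading term is a submersion at a typical point and is equivariant under rotations. So the density of $w/r_{\rm gen}$ is bounded below on a fixed annulus.

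By Theorem 2, the probability of a non-prompt interaction in this ensemble lies between $c\,r_{\rm gen}^{\gamma_*}$ and $C\,r_{\rm gen}^{\min(\gamma,1)}$. This proves the dominance of regular interactions reported in [5], in the sense of Section 2. It also shows that the dominance is not complete at any finite scale.

The closest set of simulations in [5] has $r_{\rm gen}=10^{-7}$ and $5\times10^6$ runs. There $r_{\rm gen}^{\gamma_*}\approx10^{-9}$. If the lower bound is sharp and its constant is moderate, a sample of this size would be expected to miss the returning orbits entirely.

### 6.2 Binary properties

The statistical theory used in [5] predicts a fixed density, proportional to $z^{5/2}$, for the ratio $z$ of the total energy to the binary energy. By Theorem 3, we have instead
$$z=2a_{\rm bin}\sim2A(\theta)\,\varepsilon^{0.8685\ldots}.$$
Hence $z\to0$ in probability, and no fixed density describes the outcomes near the singularity.

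The escape speed grows without bound, so Newtonian gravity must eventually fail. As an order-of-magnitude estimate, (12) gives relativistic speeds at $\varepsilon\sim(r_s/\ell_0)^{\alpha}$, where $r_s$ is the Schwarzschild radius and $\ell_0$ is the initial side length. For solar masses at 1 au, this is $\varepsilon\sim10^{-9}$.
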